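\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}

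\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{The Stable Dimension of Algebraic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since the work of Voskresenskii, Endo, Miyata, Colliot-Th\'el\`ene and Sansuc, it has been possible to read off from character lattices whether two algebraic tori are stably birational. This led to the determination of the stably rational tori of small dimension, and of the simple groups whose generic torus is stably rational. These results do not say how far the remaining tori are from being rational, or even whether they are ruled. In this paper, we give a lower bound, computed from the character lattice, for the dimension of an arbitrary variety which is stably birational to a given torus. For many classical tori the bound is the dimension of the torus. Thus no variety of smaller dimension is stably birational to a non-rational torus of dimension 3, to the norm one torus of a Galois extension whose group is a non-cyclic $p$-group, or to a non-rational generic torus of a split simple group not of type $\sA$, with the possible exception of $\PSO_{4m+2}$. In particular none of these tori is ruled. We also find the least dimension in the stable birational class for 8 of the 9 tori given by maximal finite subgroups of $\GL_4(\Z)$.
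\end{abstract}

\maketitle

\section{Introduction}

Once a variety is known not to be rational, one would like to know how much of it can still be parametrised. Let $k$ be a field of characteristic zero and let $X$ be a $k$-variety. Then $X$ is \emph{ruled} if it is birational to $Y\times\PP^1$ for some $k$-variety $Y$, and it is \emph{stably birational} to $Y$ if $X\times\A^r$ is birational to $Y\times\A^s$ for some $r,s\ge0$. We define the \emph{stable dimension} of $X$ to be
$$\sd(X)=\min\{\dim Y: Y\text{ is a $k$-variety stably birational to }X\}.$$
So $X$ is stably rational exactly when $\sd(X)=0$. At the other extreme, we call $X$ \emph{stably minimal} if $\sd(X)=\dim X$. A stably minimal variety is not ruled.

In this paper, we study the stable dimension of algebraic $k$-tori. The classical theory \cite{CTS77,Vos98} attaches to a torus $T$ a flasque lattice $F$, whose class determines $T$ up to stable birational equivalence \emph{among tori}. It allows one to search for the smallest torus in a stable class. It does not exclude smaller varieties which are not tori.

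Much is known about the vanishing of $\sd(T)$. Tori of dimension at most 2 are rational \cite{Vos67}. In dimension 3, Kunyavskii \cite{Kun87} found that 58 of the 73 conjugacy classes of finite subgroups of $\GL_3(\Z)$ give rational tori, while the other 15 give tori which are not retract rational. In dimension 4, Hoshi and Yamasaki \cite{HY17} divided the 710 classes into 487 stably rational ones, 7 which are retract but not stably rational, and 216 which are not retract rational. They later compared the stable classes of these tori with each other \cite{HY21}. Lemire \cite{Lem15} proved that 477 of the 487 are rational, and described the lattices of the 9 maximal groups. Smooth projective models for these 9 tori are constructed in \cite{Lem26}.

In higher dimensions, the most studied examples are the norm one tori and the generic tori. Let $\bG$ be a split simple algebraic group with Weyl group $W$, and let $N$ be the cocharacter lattice of a split maximal torus. We say that a $k$-torus is \emph{generic of type} $\bG$ if its cocharacter lattice is $N$ and its splitting group is $W$. The generic maximal torus of $\bG$, defined over the function field of the variety of maximal tori, is of this kind \cite{Vos98}.

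\begin{theorem}[\cite{EM75,Sal84}]\label{th:oldnorm}
The norm one torus of a finite Galois extension is retract rational if and only if every Sylow subgroup of the Galois group is cyclic.
\end{theorem}

\begin{theorem}[\cite{CK00,LPR06}; see also \cite{LB95,LL00}]\label{th:oldgeneric}
A generic torus of type $\bG$ is stably rational if and only if $\bG$ is isomorphic to $\SL_3$, $\PGL_n$, $\SO_n$, $\Sp_{2n}$ or $\sG_2$.
\end{theorem}

We now state our results. Let $T$ be a $k$-torus with splitting group $G$ and flasque lattice $F$, and let $G_p$ be a Sylow $p$-subgroup of $G$. Consider the $G_p$-maps from permutation $G_p$-lattices to $F$ whose cokernel is finite of order prime to $p$. Let $e_p(T)$ be the least rank of the kernel of such a map.

\begin{theorem}\label{th:main}
For every $k$-torus $T$ and every prime $p$,
$$\sd(T)\ge e_p(T).$$
If $G$ is a $p$-group, then $T$ is stably birational to the product of a torus of dimension $e_p(T)$ and a retract rational torus. If moreover $G$ is abelian, and $\Q(\zeta_d)$ has class number one for all $d$ dividing its exponent, then $\sd(T)=e_p(T)$.
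\end{theorem}

So, one prime at a time, arbitrary varieties do no better than tori. The inequality is a short deduction from two known results. One is the theorem of L\"otscher, MacDonald, Meyer and Reichstein \cite{LMMR13} on the essential dimension of tori, which we apply to the torus with character lattice $F$. The other is the homotopy invariance of torsors under flasque tori, due to Colliot-Th\'el\`ene and Sansuc \cite{CTS87a}. Most of our work is the computation of $e_p$. It shows that most of the tori which fail the tests in Theorem~\ref{th:oldgeneric}, and in Theorem~\ref{th:oldnorm} for $p$-groups, are as far from rational as they could be.

\begin{theorem}\label{th:norm}
Let $L/k$ be a Galois extension whose group is a non-cyclic $p$-group. Then the norm one torus $R^{(1)}_{L/k}(\Gm)$ is stably minimal.
\end{theorem}

\begin{theorem}\label{th:generic}
Let $T$ be a generic torus of type $\bG$.
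\begin{enumerate}
\item Suppose that $\bG$ is not of type $\sA$ and is not isomorphic to $\SO_n$, $\Sp_{2n}$ or $\sG_2$. Then $T$ is stably minimal, except possibly when $\bG=\PSO_{2n}$ with $n$ odd. In that case $\sd(T)\ge\dim T-1$.
\item Suppose that $\bG$ is of type $\sA_{n-1}$, with $n$ not prime. Let $q>1$ be a prime power dividing the order of the centre of $\bG$, with $(n,q)\ne(4,2)$. Then $\sd(T)\ge n-n/q$. In particular $T$ is stably minimal for $\bG=\SL_{p^a}$, $a\ge2$.
\end{enumerate}
\end{theorem}

For the small dimensions, we number the maximal finite subgroups $G_1,\dots,G_9$ of $\GL_4(\Z)$ as in \cite{Lem15}.

\begin{theorem}\label{th:small}
\begin{enumerate}
\item A torus of dimension $3$ is either rational or stably minimal. In particular it is ruled if and only if it is rational.
\item A torus of dimension $4$ which is not stably rational has stable dimension $3$ or $4$, except possibly for the class with GAP ID \textup{[4,33,2,1]}.
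\item The stable dimension is $0$ for the groups $G_1,G_5,G_6,G_8$, it is $3$ for $G_2,G_3$, and it is $4$ for $G_4,G_9$.
\end{enumerate}
\end{theorem}

We also show that the fields occurring in Noether's problem for cyclic 2-groups over $\Q$ have unbounded stable dimension (Corollary~\ref{cor:noether}).

Our invariants vanish on stably rational tori. We therefore do not decide the rationality of the ten stably rational classes left open in \cite{Lem15}, and we say nothing about whether stably rational tori are rational in general.

Section 2 collects the facts we need about lattices, tori and essential dimension. In Section 3 we prove Theorem~\ref{th:main}. In Section 4 we give a criterion for the equality $e_p(T)=\dim T$ and verify it for two families of tori, the first being that of Theorem~\ref{th:norm}. The second family is applied to generic tori in Section 5, and to dimensions 3 and 4 in Section 6. No computer calculations are used, apart from the quoted classification of \cite{HY17} and the identification of lattices in \cite{Lem15}.

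\section{Preliminaries}

Varieties are integral, and $p$ always denotes a prime. We write $C_n$ for the cyclic group of order $n$ and $S_n$ for the symmetric group. The root and weight lattices of a root system $\Phi$ are $\Z\Phi$ and $\Lambda(\Phi)$.

\subsection{Lattices}
General references are \cite{CTS77,Lor05}. Let $G$ be a finite group. A $G$-lattice is \emph{permutation} if $G$ permutes one of its bases, and \emph{invertible} if it is a direct summand of a permutation lattice. A $G$-lattice $F$ is \emph{flasque} if $H^1(H,F^*)=0$ for every subgroup $H$, where $F^*=\Hom(F,\Z)$. Equivalently, $\hat H^{-1}(H,F)=0$ for every $H$. Each $G$-lattice $M$ has a \emph{flasque resolution}
\begin{equation}\label{eq:res}
0\to M\to P\to F\to0
\end{equation}
with $P$ permutation and $F$ flasque. The class $[F]$ of $F$ up to permutation summands depends only on $M$. It is compatible with restriction to subgroups and with inflation from quotients. We write $I_G$ for the augmentation ideal of $\Z[G]$.

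\begin{theorem}\label{th:lattice}
\begin{enumerate}
\item \cite{CTS77} A $G$-lattice is invertible if and only if it is invertible over each Sylow subgroup.
\item \cite{EM75} A flasque lattice over a cyclic group is invertible.
\item \cite{CTS87a} In \eqref{eq:res}, $H^1(G,F)$ is isomorphic to the group of classes in $H^2(G,M)$ which vanish on all cyclic subgroups.
\end{enumerate}
\end{theorem}

\subsection{Algebraic $k$-tori}
Let $T$ be a $k$-torus split by a Galois extension $L/k$ with group $G$. We denote its character lattice by $M$ and its cocharacter lattice by $N=M^*$. The resolution \eqref{eq:res} corresponds to an exact sequence of tori
\begin{equation}\label{eq:tori}
1\to S\to E\to T\to1
\end{equation}
in which $E$ is quasi-split and $S$ has character lattice $F$.

\begin{theorem}[\cite{CTS77,Vos98,Sal84}]\label{th:classical}
Two tori split by $L$ are stably birational if and only if their flasque classes agree. The torus $T$ is retract rational if and only if $F$ is invertible.
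\end{theorem}

\begin{remark}\label{rem:reduce}
Two reductions will be used repeatedly. First, extending the base field cannot increase $\sd(T)$. To bound it from below, we may therefore replace $G$ by a subgroup. Second, let $T'$ be the torus with cocharacter lattice $N/N^G$. Then $T\to T'$ is a torsor under a split torus, so Hilbert's Theorem 90 gives $\sd(T)=\sd(T')$.
\end{remark}

\subsection{Essential dimension}
Let $S$ be a $k$-torus, let $K/k$ be a field extension, and let $\xi\in H^1(K,S)$. The \emph{essential $p$-dimension} $\ed(\xi;p)$ is the least integer $d$ with the following property: over some finite extension $K'/K$ of degree prime to $p$, the class $\xi$ comes from a subfield of $K'$ which contains $k$ and has transcendence degree $d$ over $k$. The maximum of $\ed(\xi;p)$ over all $K$ and $\xi$ is written $\ed(S;p)$.

\begin{defn}
A \emph{$p$-presentation} of a $G$-lattice $F$ is a $G_p$-map $\varphi:P_0\to F$, with $P_0$ a permutation $G_p$-lattice, whose cokernel is finite of order prime to $p$.
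\end{defn}

\begin{theorem}\label{th:ed}
Let $S$ be a $k$-torus with character lattice $F$.
\begin{enumerate}
\item \cite[Theorems 2.9 and 4.1]{Mer09} Let $S\subset E$ with $E$ quasi-split, and let $\xi$ be the generic fibre of $E\to E/S$. Then $\ed(\xi;p)=\ed(S;p)$.
\item \cite[Corollary 5.1]{LMMR13} The number $\ed(S;p)$ is the least rank of the kernel of a $p$-presentation of $F$.
\end{enumerate}
\end{theorem}

With $S$ as in \eqref{eq:tori} we thus have $e_p(T)=\ed(S;p)$. This does not depend on the resolution, since quasi-split factors do not affect $H^1(-,S)$. The resolution \eqref{eq:res} is itself a $p$-presentation, so $e_p(T)\le\dim T$.

\section{A lower bound for the stable dimension}

We keep the notation of \eqref{eq:res} and \eqref{eq:tori}. The following lemma is due to Colliot-Th\'el\`ene and Sansuc \cite{CTS87a}. We include the proof, since it shows where flasqueness is used.

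\begin{lemma}\label{lem:homotopy}
For every field $K\supset k$, the map $H^1(K,S)\to H^1(K(t),S)$ is surjective.
\end{lemma}

\begin{proof}
As $E$ is quasi-split, $H^1(K',S)$ is the cokernel of $E(K')\to T(K')$ for every field $K'\supset k$. Let $\Gamma=\Gal(\bar K/K)$. As a $\Gamma$-module, $\bar K(t)^\times$ is the direct sum of $\bar K^\times$ and the free abelian group on the elements $t-a$, $a\in\bar K$. Tensoring with $N$ and $P^*$ and taking invariants, we obtain
$$T(K(t))=T(K)\oplus\bigoplus_a N^{\Gamma_a},\qquad E(K(t))=E(K)\oplus\bigoplus_a (P^*)^{\Gamma_a}.$$
Here $a$ runs over representatives of the $\Gamma$-orbits in $\bar K$, and $\Gamma_a$ is the stabilizer of $a$. Each map $(P^*)^{\Gamma_a}\to N^{\Gamma_a}$ is onto because $F$ is flasque.
\end{proof}

\begin{theorem}\label{th:bound}
Let $Y$ be a $k$-variety. Suppose that there is a dominant, generically finite rational map $Y\times\A^s\dashrightarrow T\times\A^r$ of degree prime to $p$. Then $\dim Y\ge e_p(T)$.
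\end{theorem}

\begin{proof}
Let $\xi$ be the generic fibre of the $S$-torsor $E\times\Gm^r\to T\times\Gm^r$. Since $E\times\Gm^r$ is quasi-split, Theorem~\ref{th:ed} gives $\ed(\xi;p)=e_p(T)$. The field $k(Y)(t_1,\dots,t_s)$ is an extension of $k(T\times\Gm^r)$ of degree prime to $p$. Over this field $\xi$ comes from $k(Y)$, by $s$ applications of Lemma~\ref{lem:homotopy}. Hence $\ed(\xi;p)\le\dim Y$.
\end{proof}

\begin{defn}
We call $T$ \emph{$p$-minimal} if $e_p(T)=\dim T$.
\end{defn}

By Theorem~\ref{th:bound}, a $p$-minimal torus is stably minimal. Moreover, any dominant rational map to it from a ruled variety of the same dimension has degree divisible by $p$.

\begin{lemma}\label{lem:genus}
Let $G$ be a $p$-group, and let $\varphi:P_0\to F$ be a $p$-presentation with kernel $M_0$ and image $F_0$. Then $F\oplus A\cong F_0\oplus B$ with $A$ projective and $B$ free. In particular $0\to M_0\to P_0\to F_0\to0$ is a flasque resolution, and $F_0$ is invertible if and only if $F$ is.
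\end{lemma}

\begin{proof}
Choose a map from a finitely generated free module $B$ to $F$ which is onto modulo $F_0$. Let $A$ be the kernel of $B\to F/F_0$. The finite module $F/F_0$ has order prime to $|G|$. So $A$ is a cohomologically trivial lattice, and hence is projective \cite[VI.8]{Bro82}. The resulting sequence $0\to A\to F_0\oplus B\to F\to0$ splits, as does any extension of a $G$-lattice by a projective one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The inequality is the case of degree one in Theorem~\ref{th:bound}.

Let $G$ be a $p$-group, and apply Lemma~\ref{lem:genus} with $M_0$ of rank $e_p(T)$. Let $T_0$ and $T_1$ be the tori with character lattices $M_0$ and $A$. Choose $A'$ with $A\oplus A'$ free. The flasque class of $T_1$ is $[A']$, so $T_1$ is retract rational. The flasque class of $T_0\times T_1$ is $[F_0\oplus A']=[F\oplus A\oplus A']=[F]$. Hence $T$ is stably birational to $T_0\times T_1$.

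Finally, let $G$ be abelian. By Lenstra's theorem \cite[Theorem 2.6]{Len74}, a torus with projective character lattice $A$ is rational if $A\otimes_{\Z[G]}\Z[\zeta_d]$ is a free $\Z[\zeta_d]$-module for each surjection $G\to\langle\zeta_d\rangle$. The class number hypothesis guarantees this. So $T_1$ is rational and $\sd(T)\le\dim T_0$.
\end{proof}

We draw two consequences which need no further computation. The condition that $F$ be invertible over $G_p$ is the $p$-retract rationality of $T$, studied by Scavia \cite{Sca20}.

\begin{cor}\label{cor:surface}
If $F$ is not invertible over $G_p$, then $\sd(T)\ge\max(3,2p-2)$. In particular, a torus which is stably birational to a variety of dimension at most $2$ is retract rational.
\end{cor}

\begin{proof}
We may assume that $G=G_p$. Take $M_0$ of rank $e_p(T)$ in Lemma~\ref{lem:genus}, so that $F_0$ is not invertible. Tori of dimension at most 2 are rational, so $\rank M_0\ge3$. If $\rank M_0<2p-2$, then the image of $G$ in $\GL(M_0)$ has order at most $p$ by Minkowski's bound. This contradicts Theorem~\ref{th:lattice}(2). The last statement follows from Theorems~\ref{th:lattice}(1) and~\ref{th:classical}.
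\end{proof}

Noether's problem for $C_{2^n}$ over $\Q$ is known to have a negative answer when $n\ge3$ (see \cite{Len74}). The failure grows with $n$.

\begin{cor}\label{cor:noether}
Let $n\ge3$ and let $V$ be a faithful representation of $C_{2^n}$ over $\Q$. Then $\sd(V/C_{2^n})>2^{n-3}$.
\end{cor}

\begin{proof}
Let $L=\Q(\zeta_{2^n})$ and $G=(\Z/2^n)^\times$. The character module of $C_{2^n}$ is $U=\Z/2^n$ with the natural action of $G$. The surjection $\Z[G]\to U$ embeds $C_{2^n}$ in $R_{L/\Q}(\Gm)$, which is open in a faithful representation. By the no-name lemma, $V/C_{2^n}$ is stably birational to the quotient torus $T$. Its character lattice is $M=\ker(\Z[G]\to U)$.

Put $c=1+2^{n-1}$ and $H=\{\pm1,\pm c\}$. Then $H^2(H',M)\cong H^1(H',U)$ for all $H'\le H$. Since $1+c$ is twice an odd number, $H^1(\langle c\rangle,U)=H^1(\langle-c\rangle,U)=0$. Also $U^{\langle c\rangle}=2U$, so inflation gives $H^1(H,U)=2U/4U\cong\Z/2$. This group restricts to zero in $H^1(\langle-1\rangle,U)=U/2U$. Thus $H^1(H,F)\ne0$ by Theorem~\ref{th:lattice}(3).

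Take $M_0$ of rank $e_2(T)$ in Lemma~\ref{lem:genus}. Then $F_0$ is not invertible over $H$, so $H$ acts faithfully on $M_0$ by Theorem~\ref{th:lattice}(2). As $H$ contains all the involutions of $G$, the group $G\cong C_2\times C_{2^{n-2}}$ acts faithfully too. So $M_0\otimes\Q$ has an irreducible summand of dimension $2^{n-3}$. It has another summand as well, since $G$ is not cyclic.
\end{proof}

\section{Families of stably minimal algebraic $k$-tori}

In this section $G$ is a $p$-group, and $T$ is a torus whose cocharacter lattice satisfies $N^G=0$.

\subsection{A criterion for $p$-minimality}

\begin{notation}\label{not:omega}
Let $\Omega$ be a finite $G$-stable set of non-zero elements of $N$. We call $\Omega$ \emph{sufficient} if $\Z[\Omega]^H\to N^H$ is onto for every $H\le G$. In that case the dual of $\Z[\Omega]\to N$ gives a flasque resolution \eqref{eq:res}. Here $P$ is the lattice of functions $\Omega\to\Z$, and $M=\Hom(N,\Z)$ is embedded by restriction. For a $G$-orbit $O\subset\Omega$ and $x\in P\otimes\Q$, put
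$$\deg_O(x)=\sum_{u\in O}x(u).$$
The sum of the elements of $O$ lies in $N^G=0$. So $\deg_O$ vanishes on $M\otimes\Q$, and it induces a $G$-invariant homomorphism $\deg_O:F\to\Z$.
\end{notation}

The next proof passes to coinvariants modulo $p$, which is the usual way of handling $p$-presentations; compare \cite{LMMR13}.

\begin{prop}\label{prop:criterion}
Let $\Omega$ be sufficient. Then $T$ is $p$-minimal if and only if
\begin{equation}\label{eq:crit}
\deg_O(F^H)\subset p\Z
\end{equation}
for every orbit $O\subset\Omega$ and every subgroup $H$ with $[G:H]<|O|$.
\end{prop}

\begin{proof}
Together the maps $\deg_O$ give a $G$-invariant surjection $\delta:F\to\F_p^{\Omega/G}$. Its composite with $P\to F$ has kernel $pP+I_GP$, so $\ker\delta=pF+I_GF$. By Nakayama's lemma, a map $\bigoplus_j\Z[G/H_j]\to F$ given by elements $y_j\in F^{H_j}$ is a $p$-presentation exactly when the $\delta(y_j)$ span $\F_p^{\Omega/G}$.

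Assume \eqref{eq:crit} and take any $p$-presentation. The matrix $(\deg_O(y_j))$ has a minor of size $|\Omega/G|$ which is prime to $p$. One term in the expansion of this minor is prime to $p$. It gives an injection $O\mapsto j(O)$ with $p\nmid\deg_O(y_{j(O)})$. By \eqref{eq:crit}, $[G:H_{j(O)}]\ge|O|$ for all $O$. So the permutation lattice has rank at least $|\Omega|$, and the kernel has rank at least $|\Omega|-\rank F=\dim T$.

Conversely, suppose that $y\in F^H$ violates \eqref{eq:crit} for $O$. Replace the summand of $P$ belonging to $O$ by $\Z[G/H]$, mapped to $F$ by means of $y$. This gives a $p$-presentation of smaller rank.
\end{proof}

The following lemma lets us check the criterion inside $N$, without computing $F$.

\begin{lemma}\label{lem:degree}
Let $H\le G$ and let $O\subset\Omega$ be an orbit. Suppose that all orbits of an element $h\in H$ on $O$ have length $p$, and let $R\subset O$ be a set of representatives for them. If $\sum_{u\in R}u\in I_HN$, then \eqref{eq:crit} holds for $O$ and $H$.
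\end{lemma}

\begin{proof}
Let $y\in F^H$ and lift it to $x\in P$. The average of $x$ over $H$ has the form $x+\alpha$ with $\alpha\in M\otimes\Q$. For $g\in H$ we have $g\alpha-\alpha=x-gx\in M$. Therefore $\alpha$ takes integer values on $I_HN$. Since $x+\alpha$ is $h$-invariant,
$$\deg_O(y)=\deg_O(x+\alpha)=p\Big(\sum_{u\in R}x(u)+\alpha\Big(\sum_{u\in R}u\Big)\Big)\in p\Z.\qedhere$$
\end{proof}

\subsection{Norm one tori}
The cocharacter lattice of $R^{(1)}_{L/k}(\Gm)$ is $I_G$. It is the root lattice of type $\sA_{|G|-1}$, whose roots are the elements $x(g-1)$ with $x,g\in G$ and $g\ne1$. The group $G$ permutes the roots freely by left multiplication. For $K\le G$, put $\nu_K=\sum_{x\in K}x$. Then $\Z[G]^K=\nu_K\Z[G]$, and so
\begin{equation}\label{eq:norm}
(I_G)^K=\nu_KI_G.
\end{equation}
Hence the set of roots is sufficient.

\begin{lemma}\label{lem:transfer}
Let $G$ be a non-cyclic $p$-group and let $h\in G$ have order $p$. Let $X$ be a set of representatives for the cosets $\langle h\rangle x$. Then for all $g\in G$,
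$$\sum_{x\in X}x(g-1)\in(h-1)I_G.$$
\end{lemma}

\begin{proof}
We may assume $g\ne1$. Write $xg=h^{n_x}x'$ with $x'\in X$ and $n_x\ge0$, and put $n=\sum_xn_x$. The sum in question is $\sum_x(h^{n_x}-1)x'$, which has the form $(h-1)b$ with $b\in\Z[G]$ of augmentation $n$. We may change $b$ by a multiple of $\nu_{\langle h\rangle}$. It therefore suffices to show that $p\mid n$. Now $h^n$ is the image of $g$ under the transfer $G\to\langle h\rangle$, and we show that this image is trivial.

Let $m$ be the order of $g$ and put $z=g^{m/p}$. The transfer of $g$ is the product of the elements $xg^fx^{-1}$, where $\langle h\rangle x$ runs over representatives of the $\langle g\rangle$-orbits on the cosets and $f$ is the length of the orbit. If $xzx^{-1}\notin\langle h\rangle$, then $f=m$ and the factor is trivial. Otherwise $f=m/p$ and the factor is $xzx^{-1}$.

In a $p$-group, distinct elements of $\langle h\rangle$ are not conjugate. So the elements $x\in G$ of the second kind, if there are any, form one coset of the centralizer $C_G(z)$, and they all give the same factor. They account for $|C_G(z)|/m$ orbits. Since $G$ is not cyclic, $\langle g\rangle$ is properly contained in its normalizer. That normalizer acts on the group $\langle z\rangle$ of order $p$, and so centralizes it. Hence $p$ divides $|C_G(z)|/m$, and the transfer is trivial.
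\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:norm}]
Let $\Omega$ be the set of roots and let $O=G(g-1)$. A subgroup $H$ with $[G:H]<|O|$ contains an element $h$ of order $p$. Lemmas~\ref{lem:transfer} and~\ref{lem:degree} give \eqref{eq:crit}. So the torus is $p$-minimal.
\end{proof}

\subsection{Lattices between root and weight lattices}

\begin{notation}\label{not:glue}
Let $G=\Gamma_1\times\dots\times\Gamma_r$, where $\Gamma_i$ is an elementary abelian $p$-group of order $q_i>1$. Let $Q_i=I_{\Gamma_i}$, a root lattice of type $\sA_{q_i-1}$. Put $V_i=Q_i\otimes\Q$, and let $\Lambda_i\subset V_i$ be the weight lattice. It is the orthogonal projection of $\Z[\Gamma_i]$ to $V_i$, and the augmentation identifies $\Lambda_i/Q_i$ with $\Z/q_i$. We consider lattices $N$ with
\begin{equation}\label{eq:glue}
\bigoplus_iQ_i\subset N\subset\bigoplus_i\Lambda_i,\qquad N\cap V_i=Q_i\quad\text{for all }i.
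\end{equation}
They are $G$-stable, since $G$ acts trivially on $\bigoplus\Lambda_i/Q_i$. We write $w_i$ for the component of $w$ in $V_i$. When $q_i=2$, we write $Q_i=\Z\beta_i$.
\end{notation}

Lattices of this kind were used in \cite{CK00,LL00,LPR06,BKLR14} to disprove stable rationality. The next theorem decides exactly when their tori are stably minimal.

\begin{theorem}\label{th:glue}
Let $T$ have cocharacter lattice $N$ as in \eqref{eq:glue}. Assume the following.
\begin{itemize}
\item[(a)] If $q_i=p$, then some $w\in N$ has $w_i\notin Q_i$.
\item[(b)] If $i\ne j$, $q_i=q_j=2$ and $\frac12(\beta_i+\beta_j)\in N$, then some $w\in N$ satisfies exactly one of the conditions $w_i\in Q_i$ and $w_j\in Q_j$.
\end{itemize}
Then $T$ is $p$-minimal. If \textup{(a)} or \textup{(b)} fails, then $T$ is ruled.
\end{theorem}

\begin{proof}
If (a) fails for $i$, then $Q_i$ is a direct summand of $N$. It is self-dual, so its torus is the quotient of a quasi-split torus by $\Gm$, which is rational. If (b) fails for $i,j$, then $N\cap(V_i\oplus V_j)$ is a direct summand of rank 2, whose torus is again rational. In both cases $T$ is ruled.

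Now assume (a) and (b). For each $K\le G$ choose a finite generating set of $N^K$. Let $\Omega$ consist of the roots of all the $Q_i$, together with the orbits of those chosen generators which have at least two non-zero components. A generator with just one non-zero component lies in some $Q_i^K$. By \eqref{eq:norm} it is a sum of $K$-orbit sums of roots. So $\Omega$ is sufficient.

Let $O=Gu\subset\Omega$, and let $[G:H]<|O|$. Then $H$ is not contained in the stabilizer $G_u$. We verify the hypothesis of Lemma~\ref{lem:degree} in four cases.

\smallskip
\emph{Case 1: $u$ is a root of $Q_i$, and $q_i>p$.} Choose $h\in H$ with non-trivial component in $\Gamma_i$. By Lemma~\ref{lem:transfer} for $\Gamma_i$, the sum of a set of representatives lies in $(h-1)Q_i\subset I_HN$.

\smallskip
\emph{Case 2: $u$ is a root of $Q_i$, and $q_i=p$.} Here $|O|=p$, so $H=G$. We may assume $u=g-1$ with $g\in\Gamma_i$. Take $h=g$ and $R=\{u\}$. By (a), $N$ projects onto $\Lambda_i$. So there is $w\in N$ such that $w_i$ is the projection of $1\in\Z[\Gamma_i]$. Then $u=(g-1)w\in I_GN$.

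\smallskip
In the remaining cases the set $J=\{i:u_i\ne0\}$ has at least two elements. Let $K_i$ be the stabilizer of $u_i$ in $\Gamma_i$, and put $\bar\Gamma_i=\Gamma_i/K_i$. This group is non-trivial for $i\in J$, since $V_i^{\Gamma_i}=0$. The group $\bar G=\prod_{i\in J}\bar\Gamma_i$ acts simply transitively on $O$. Call a linear form $\lambda:\bar G\to\F_p$ \emph{mixed} if it is non-zero on at least two factors.

\smallskip
\emph{Case 3: $\lambda(h)\ne0$ for some mixed $\lambda$ and some $h\in H$.} Let $C=\ker\lambda$. Then $R=Cu$ represents the orbits of $h$. As $\lambda$ is mixed, $C$ projects onto every $\bar\Gamma_i$. So the $i$th component of $\sum_{c\in C}cu$ is $\Gamma_i$-invariant for each $i$, and the sum is zero.

\smallskip
\emph{Case 4: all mixed forms vanish on $H$.} Then the mixed forms do not span the dual of $\bar G$. We claim that this forces $|\bar G|=4$. Let $\lambda\ne0$ be supported on one factor $\bar\Gamma_i$, and let $\mu\ne0$ be supported on the others. If $p$ is odd, then $2\lambda=(\lambda+\mu)+(\lambda-\mu)$ lies in the span. So $p=2$. If there is a second form $\mu'\ne0,\mu$ supported on the others, then
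$$\lambda=(\lambda+\mu)+(\lambda+\mu')+(\lambda+\mu+\mu')$$
lies in the span. If there is none but $|\bar\Gamma_i|\ge4$, the same argument puts $\mu$ in the span, and hence also $\lambda=(\lambda+\mu)+\mu$. This proves the claim.

So $J=\{i,j\}$ and $O=\{\pm u_i\pm u_j\}$. There is a single mixed form. Since $[G:H]<4$, the group $H$ is its whole kernel in $G$. In particular $H$ contains $K_i$ and $K_j$, and projects onto $\Gamma_i$ and onto $\Gamma_j$. Choose $h\in H\cap(\Gamma_i\times\Gamma_j)$ with $hu=-u$. We may take $R=\{u_i\pm u_j\}$ or $R=\{u_j\pm u_i\}$. It thus suffices to show that $2u_i$ or $2u_j$ lies in $I_HN$. Note that $2u_i\in N\cap V_i=Q_i$. Also $Q_i/I_{\Gamma_i}Q_i\cong\Gamma_i$ is killed by 2, so
\begin{equation}\label{eq:two}
2Q_i\subset I_{\Gamma_i}Q_i\subset I_HN.
\end{equation}

Suppose that $q_i\ge4$. Then $|K_i|$ is even. By \eqref{eq:norm}, $2u_i=\nu_{K_i}v$ for some $v\in Q_i$. This is congruent to $|K_i|v$ modulo $I_HN$, so it lies in $I_HN$ by \eqref{eq:two}. The case $q_j\ge4$ is symmetric.

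Suppose finally that $q_i=q_j=2$. If $u_i\in Q_i$ or $u_j\in Q_j$, then \eqref{eq:two} applies. Otherwise $\frac12(\beta_i+\beta_j)\in N$. Take $w$ as in (b). After exchanging $i$ and $j$ if necessary and adding roots to $w$, we have $w_i=\frac12\beta_i$ and $w_j=0$. Then $\beta_i=w-hw\in I_HN$, and $2u_i$ is a multiple of $\beta_i$.

\smallskip
Proposition~\ref{prop:criterion} now shows that $T$ is $p$-minimal.
\end{proof}

\section{Stable dimension of generic tori}

We prove Theorem~\ref{th:generic}. By Remark~\ref{rem:reduce}, it is enough to find a subgroup $G$ of the Weyl group to which Theorem~\ref{th:glue} applies. We use the usual coordinates, in which
$$\Z\sD_n=\Big\{x\in\Z^n:\sum x_i\text{ is even}\Big\},\qquad \Lambda(\sD_n)=\Z^n+\Z\omega,\qquad\omega=\tfrac12(e_1+\dots+e_n).$$

\subsection{Types $\sB_n$, $\sC_n$ and $\sF_4$}\label{sec:BCF}
The groups to be considered are $\Spin_{2n+1}$ and $\PSp_{2n}$ for $n\ge3$, and $\sF_4$. Their cocharacter lattices are $\Z\sD_n$, $\Lambda(\sD_n)$ and $\Z\sD_4$ respectively. In each case the Weyl group contains the group $G=C_2^n$ of sign changes.

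For $N=\Z\sD_n$, take $\beta_i=2e_i$. Then \eqref{eq:glue} holds, and $w=e_i+e_l$ with $l\ne i,j$ gives (a) and (b). For $N=\Lambda(\sD_n)$, take $\beta_i=e_i$. Again \eqref{eq:glue} holds. The vector $\omega$ gives (a), and (b) is vacuous because $n\ge3$.

\subsection{Types $\sD_n$ and $\sE_n$}
Let $\Phi$ be of type $\sD_n$, $n\ge4$, or $\sE_6$, $\sE_7$, $\sE_8$. Identify coroots with roots, which have norm $(\beta,\beta)=2$. Then $\Z\Phi\subset N\subset\Lambda(\Phi)$. We use the following subsystems of full rank:
$$\sA_2^3\subset\sE_6,\qquad\sA_1^7\subset\sE_7,\qquad\sA_1^8\subset\sE_8,$$
$$\sA_1^n\subset\sD_n\quad(n\text{ even}),\qquad\sA_1^{n-3}\times\sA_3\subset\sD_n\quad(n\text{ odd}).$$
In type $\sD_n$ the factors $\sA_1$ are spanned by the roots $e_{2l-1}\pm e_{2l}$, and $\sA_3=\sD_3$ occupies the last three coordinates. For a factor $\sA_{q-1}$, let $\Gamma_i$ be a simply transitive elementary abelian subgroup of its Weyl group $S_q$. The inclusions in \eqref{eq:glue} then hold. So does (a), since otherwise $Q_i$ would be an orthogonal summand of $\Z\Phi$, whereas $\Phi$ is irreducible.

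The minimal norms of $\Lambda(\sD_n)$, $\Lambda(\sE_6)$, $\Lambda(\sE_7)$ and $\Lambda(\sE_8)$ are $1$, $\frac43$, $\frac32$ and $2$. If $q_i=p$ and $N\cap V_i\ne Q_i$, then $N$ contains $\Lambda_i$, and hence a vector of norm $1-1/p$. This is impossible. For the factor $\sA_3$, the equality $N\cap V_i=Q_i$ is clear when $N=\Z\sD_n$.

Condition (b) is vacuous if $N$ has no vector of norm 1. This settles types $\sE_6$, $\sE_7$ and $\sE_8$, and the groups $\Spin_{2n}$. It also settles the half-spin groups with $n\ge6$, for which $N=\Z\sD_n+\Z\omega$ has minimal norm $\min(2,n/4)$. The half-spin groups with $n=4$ are isomorphic to $\SO_8$.

There remains $\PSO_{2n}$, with $N=\Lambda(\sD_n)$. Let $n$ be even. For (b) we need $w\in N$ such that $(w,\beta_i)$ and $(w,\beta_j)$ have different parities. If $\beta_i$ and $\beta_j$ involve the same two coordinates, take $w=\omega$. Otherwise take a basis vector $e_l$ occurring in $\beta_i$.

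If $n$ is odd, restrict to $W(\sD_{n-1})$. The invariants of $N$ are $\Z e_n$, and the quotient is $\Lambda(\sD_{n-1})$. Remark~\ref{rem:reduce} and the even case give $\sd(T)\ge n-1$. This proves Theorem~\ref{th:generic}(1).

\subsection{Type $\sA_{n-1}$}
If the centre of $\bG$ has order $m$, then
$$N=\Big\{x\in\Z^n:\sum x_i\equiv0\bmod m\Big\}\Big/\Z(1,\dots,1).$$
Let $q$ be a power of $p$ dividing $m$. Divide the coordinates into $r=n/q$ blocks of size $q$, and let $\Gamma_i$ act simply transitively on the $i$th block. The lattice $N'=N/N^G$ is the image of $N$ under orthogonal projection to $\bigoplus V_i$. We claim that
$$N'=\Big\{w\in\bigoplus\Lambda_i:\sum_i[w_i]=0\text{ in }\Z/q\Big\}.$$
The inclusion from left to right holds because $q\mid m$. Conversely, lift such a $w$ to $x\in\Z^n$. Then $q$ divides $\sum x_i$. Adding a multiple of the indicator vector of one block makes the sum zero and does not change $w$. This proves the claim.

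So $N'$ satisfies \eqref{eq:glue}. It satisfies (a) unless $r=1$ and $q=p$, and it satisfies (b) unless $r=q=2$. Both cases are excluded by hypothesis. By Remark~\ref{rem:reduce} and Theorem~\ref{th:glue}, $\sd(T)\ge\rank N'=n-n/q$. This completes the proof of Theorem~\ref{th:generic}.\qed

\section{Algebraic $k$-tori of dimensions 3 and 4}

We now prove Theorem~\ref{th:small}.

\subsection{Dimension 3}
A non-rational torus of dimension 3 is not retract rational, by Kunyavskii's classification \cite{Kun87} (see also \cite{HY17}). So it has stable dimension 3 by Corollary~\ref{cor:surface}.

\subsection{Dimension 4}
Corollary~\ref{cor:surface} gives $\sd(T)\ge3$ for the 216 classes which are not retract rational. It gives $\sd(T)=4$ whenever retract rationality fails over a Sylow 3-subgroup.

The numbers $e_p$ give no information about the 7 classes which are retract but not stably rational. Apart from [4,33,2,1], each of these groups contains a subgroup $F_{20}=C_5\rtimes C_4$ over which the character lattice is $\Lambda(\sA_4)$ or its twist by the sign character \cite{HY17,Lem15}. The next proposition therefore completes the proof of Theorem~\ref{th:small}(2).

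\begin{prop}\label{prop:F20}
Let $T$ have splitting group $F_{20}$, and let its character lattice be $\Lambda(\sA_4)$ or the twist of this by the sign character. Then $\sd(T)\ge3$.
\end{prop}

\begin{proof}
Otherwise $T$ is stably birational to a smooth projective surface $Y$. This surface is geometrically rational, so the intersection form makes $\Pic(Y_{\bar k})$ a self-dual Galois lattice. Up to permutation summands, the geometric Picard lattice is a stable birational invariant of smooth projective varieties \cite[Proposition 2.A.1]{CTS87b}. For a smooth projective model of $T$ it is $F$ \cite{Vos98}. Hence $F\oplus P_1\cong F^*\oplus P_2$ for permutation Galois lattices $P_1,P_2$. Taking invariants under $\Gal(\bar k/L)$, we may assume that these are $F_{20}$-lattices.

Let $\chi:C_4\to\F_5^\times$ be a faithful character. For an $F_{20}$-lattice $B$, let $\epsilon(B)$ be the multiplicity of $\chi$ minus that of $\chi^{-1}$ in the $\F_5[C_4]$-module $\hat H^0(C_5,B)$. Tate duality gives $\epsilon(B^*)=-\epsilon(B)$. So $\epsilon$ vanishes on permutation lattices, and the isomorphism above gives $\epsilon(F)=0$.

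On the other hand $M^{C_5}=0$, so \eqref{eq:res} gives an exact sequence
$$0\to\hat H^0(C_5,P)\to\hat H^0(C_5,F)\to H^1(C_5,M)\to0.$$
Now $H^1(C_5,\Lambda(\sA_4))\cong H^2(C_5,\Z)\cong\Hom(C_5,\Q/\Z)$, on which $C_4$ acts by $\chi^{\pm1}$. Twisting by the sign character $\chi^2$ exchanges $\chi$ and $\chi^{-1}$. In both cases $\epsilon(F)=\pm1$, which is a contradiction.
\end{proof}

\begin{remark}
Self-duality of the Picard lattice also excludes surfaces whenever $H^1(H,F)\ne0$ for some $H\le G$. For such tori the bound $\sd(T)\ge3$ is therefore elementary. That argument is confined to surfaces, and it does not apply to the tori of dimension 3 for which all these groups vanish.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:small}(3)]
We use the description of the character lattices in \cite{Lem15}, where the tori for $G_1$, $G_5$, $G_6$ and $G_8$ are shown to be rational.

The tori for $G_2$ and $G_3$ are products of a torus of dimension 1 with a torus of dimension 3. The latter has cocharacter lattice $\Z\sD_3$ or $\Lambda(\sD_3)$, and its splitting group is $W(\sB_3)$. By Section~\ref{sec:BCF} the stable dimension is 3.

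The character lattice for $G_4$ is generated by $\Z\sA_2\oplus\Z\sA_2$ and the sum of a fundamental weight from each factor. Its dual lies between $\Z\sA_2\oplus\Z\sA_2$ and $\Lambda(\sA_2)\oplus\Lambda(\sA_2)$, and corresponds to a line in $(\Z/3)^2$ which is not a coordinate axis. The group $G_4$ contains $C_3\times C_3\le W(\sA_2)\times W(\sA_2)$. So Theorem~\ref{th:glue} applies with $p=3$.

The torus for $G_9$ is generic of type $\sF_4$, and Theorem~\ref{th:generic} applies.
\end{proof}

\begin{remark}
The remaining maximal group $G_7=S_5\times C_2$ has character lattice $\Lambda(\sA_4)$. By Proposition~\ref{prop:F20} its torus has stable dimension 3 or 4, and we do not know which. Nor do we know whether the generic tori of type $\PSO_{4m+2}$, $m\ge2$, or of type $\SL_n$ with $n$ not a prime power, are stably minimal.
\end{remark}

\end{document}
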